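\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\W}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
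\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Shifted super Yangians and finite $W$-superalgebras]{A direct proof of the Yangian presentation of a class of finite $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peng's theorem that the finite $W$-superalgebra of a signed pyramid, whose top row is its only even row, is a truncated shifted super Yangian of $\gl_{1|n}$. The $W$-superalgebra is shown to be the centralizer of a single Toda Hamiltonian. Its generators then come from a Lax equation, and their relations from the ordinary comultiplication of the super Yangian.
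\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Each nilpotent element $e$ of a reductive Lie algebra gives rise to a finite $W$-algebra. These algebras interpolate between the enveloping algebra, at $e=0$, and its center, at a principal $e$ \cite{Ko}. In type A they can be presented by means of Yangians. Ragoucy and Sorba \cite{RS} discovered this for Jordan blocks of equal size, and Brundan and Kleshchev \cite{BK2} introduced shifted Yangians in order to treat every $e$.

For $\gl_{M|N}$, the rectangular case is due to Briot and Ragoucy \cite{BR} and the principal case to Brown, Brundan and Goodwin \cite{BBG}. Peng \cite[Theorem 9.1]{Pe1} then proved that $\W_\pi\cong Y^\ell_{1|n}(\sigma)$ whenever the top row of the signed pyramid $\pi$ is its only even row. He later removed this restriction \cite{Pe2}.

The proofs in \cite{Pe1,Pe2} follow \cite{BK2} and remove the columns of $\pi$ one at a time. This requires parabolic presentations, baby comultiplications checked against those presentations, a PBW theorem for the truncations, and a case-by-case verification that the proposed generators are invariant. In \cite{Pe1} the rectangular case and the isomorphism $\gr\W_\pi\cong S(\g^e)$ are further inputs. The purpose of this article is to prove \cite[Theorem 9.1]{Pe1}, including its assertions on filtrations and on parabolic generators, without any of these. We quote three basic facts about the unshifted super Yangian from \cite{Go}. About $W$-superalgebras we assume only the definition.

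Here is the approach. The proposed generators are coefficients of the Gauss factors of an explicit matrix $T(u)$ over $U(\fp)$. We first show that $\W_\pi$ is the centralizer in $U(\fp)$ of one element $H$, the projection of the quadratic Casimir. Unlike the twisted action that defines $\W_\pi$, the map $\ad H$ is a derivation of $U(\fp)$, so it is easily applied to Gauss factors. A Lax equation for $H$ then gives the invariance of all the generators at once.

Next, no relation is checked by hand. We map $Y_{1|n}$ to a tensor power of $U(\gl_{1|n})$, with one factor for each column of the rectangle surrounding $\pi$. Deleting the boxes outside $\pi$ changes the image of the generating matrix only by two unitriangular polynomial factors, and these do not affect the generators of the shifted Yangian. This gives a homomorphism $Y^\ell_{1|n}(\sigma)\to\W_\pi$. Finally, a comparison of leading terms shows that it takes a spanning set to a basis.

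Several ingredients are borrowed. The matrix $T(u)$ and the factorization of its Miura transform come from \cite{BK2,Pe1}; see also \cite{LP} for the relation with the comultiplication. Lemma~\ref{corner} is a version of the quasideterminant formulas of De Sole, Kac and Valeri \cite{DKV}, which are used to construct invariants in \cite{DFV,Br}. Studying the centralizer of a Toda Hamiltonian is an idea of Goodman and Wallach \cite{GW}, who worked with quotients of Borel subalgebras. We do not know a reference for Proposition~\ref{toda}(1). The injectivity of the Miura transform is known \cite{Ly,Nak}. The arguments of \S2 are adapted from \cite{BK1,BK2,Go}, the view of $\g^e$ as a truncated current algebra appears in \cite{GT}, and Lemma~\ref{lowest} is the easy half of the standard PBW theorem for $W$-algebras (cf.\ \cite{BGK}). We include proofs of all of these.

The sections are arranged as follows. In \S2 we recall shifted super Yangians and find spanning sets for them. In \S3 we recall pyramids and identify $\W_\pi$ with the centralizer of $H$. The invariants are treated in \S4 and their relations in \S5. The main theorem is stated and proved in \S6.

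\smallskip
{\em Notation:} We work over $\C$. Brackets and tensor products are taken in the super sense, while matrices over a superalgebra are multiplied by the ordinary rule. An ordered supermonomial is an ordered monomial in which no odd factor is repeated. For $1\le i\le n+1$ put $\bar i=0$ if $i=1$ and $\bar i=1$ otherwise, and let $\ve_i=(-1)^{\bar i}$. Filtered pieces are written $\cR_{\le d}$.

\section{Shifted super Yangian of $\gl_{1|n}$}

\subsection{Definitions}
A {\em shift matrix} is a matrix $\sigma=(s_{ij})_{1\le i,j\le n+1}$ of non-negative integers such that $s_{ij}+s_{jk}=s_{ik}$ whenever $j$ lies weakly between $i$ and $k$. A composition $\mu=(\mu_1\,|\,\mu_2,\dots)$ of $n+1$ with $\mu_1=1$ cuts the indices into consecutive blocks. It is an {\em admissible shape} if $s_{ij}=0$ whenever $i,j$ are in the same block. We then write $s^\mu_{k,k'}$ for the common value of $s_{ij}$ with $i$ in block $k$ and $j$ in block $k'$.

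For any ring $\cR$, a matrix $T\in1+u^{-1}\Mat_{n+1}(\cR)[[u^{-1}]]$ has a unique Gauss decomposition $T=FDE$ of shape $\mu$. Here $F$ is block lower unitriangular, $D$ is block diagonal and $E$ is block upper unitriangular. Let $D_k$, $E_k$, $F_k$ be their blocks in positions $(k,k)$, $(k,k+1)$, $(k+1,k)$. A superscript $(r)$ denotes the coefficient of $u^{-r}$. We call the entries
\begin{equation}\label{para}
D_{k;i,j}^{(r)}\ \ (r>0),\qquad E_{k;i,j}^{(r)}\ \ (r>s^\mu_{k,k+1}),\qquad F_{k;i,j}^{(r)}\ \ (r>s^\mu_{k+1,k})
\end{equation}
the {\em parabolic coefficients} of $T$. For the finest shape $\mu=(1^{n+1})$ we omit $i,j$.

The super Yangian $Y=Y_{1|n}$ \cite{Na} has generators $t_{ij}^{(r)}$ $(r>0)$ of parity $\bar i+\bar j$. With $t_{ij}^{(0)}=\delta_{ij}$, its relations are
\begin{equation}\label{rtt}
[t_{ij}^{(r)},t_{kl}^{(s)}]=(-1)^{\bar i\bar j+\bar i\bar k+\bar j\bar k}\sum_{q=0}^{\min(r,s)-1}\big(t_{kj}^{(q)}t_{il}^{(r+s-1-q)}-t_{kj}^{(r+s-1-q)}t_{il}^{(q)}\big).
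\end{equation}
Let $\mathsf T=\big(\sum_r t_{ij}^{(r)}u^{-r}\big)_{i,j}$. The {\em canonical filtration} gives $t_{ij}^{(r)}$ degree $r$. We use the following facts.

\begin{itemize}
\item[(Y1)] The ordered supermonomials in the $t_{ij}^{(r)}$ form a basis of $Y$, and $\gr Y$ is free supercommutative on their symbols \cite[Theorem 1]{Go}.
\item[(Y2)] Let $z_{ij}^{[q]}$ denote $\ve_ie_{ij}$ in the $q$-th factor of $U(\gl_{1|n})^{\otimes\ell}$, and put $\hat Z_q=1+u^{-1}(z_{ij}^{[q]})_{i,j}$. The iterated comultiplication followed by evaluation is a homomorphism $\kappa:Y\to U(\gl_{1|n})^{\otimes\ell}$ with $\kappa(\mathsf T)=\hat Z_1\cdots\hat Z_\ell$ \cite[\S2]{Go}.
\item[(Y3)] The coefficients $D_i^{(r)},E_i^{(r)},F_i^{(r)}$ $(r>0)$ of the finest Gauss decomposition of $\mathsf T$ satisfy the relations below, where $D_i^{(0)}=1$ and $D_i'=D_i^{-1}$ \cite[Theorem 3]{Go}.
\end{itemize}
{\allowdisplaybreaks
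\begin{align}
[D_i^{(r)},D_j^{(s)}]&=0,\label{r1}\\
[D_i^{(r)},E_j^{(s)}]&=\ve_i(\delta_{ij}-\delta_{i,j+1})\textstyle\sum_{q=0}^{r-1}D_i^{(q)}E_j^{(r+s-1-q)},\\
[D_i^{(r)},F_j^{(s)}]&=\ve_i(\delta_{i,j+1}-\delta_{ij})\textstyle\sum_{q=0}^{r-1}F_j^{(r+s-1-q)}D_i^{(q)},\\
[E_i^{(r)},F_j^{(s)}]&=\delta_{ij}\textstyle\sum_{q=0}^{r+s-1}D_{i+1}^{(r+s-1-q)}D_i^{\prime(q)},\label{r4}\\
[E_i^{(r)},E_i^{(s)}]&=(\delta_{i1}-1)\textstyle\sum_{q=r}^{s-1}E_i^{(q)}E_i^{(r+s-1-q)}\qquad(r\le s),\\
[F_i^{(r)},F_i^{(s)}]&=(1-\delta_{i1})\textstyle\sum_{q=r}^{s-1}F_i^{(r+s-1-q)}F_i^{(q)}\qquad(r\le s),\\
[E_i^{(r+1)},E_{i+1}^{(s)}]&=[E_i^{(r)},E_{i+1}^{(s+1)}]-E_i^{(r)}E_{i+1}^{(s)},\\
[F_i^{(r+1)},F_{i+1}^{(s)}]&=[F_i^{(r)},F_{i+1}^{(s+1)}]+F_{i+1}^{(s)}F_i^{(r)},\\
[X_i^{(r)},X_j^{(s)}]&=0\qquad(|i-j|>1,\ X=E,F),\label{far}\\
[X_i^{(r)},[X_i^{(s)},X_j^{(w)}]]&=-[X_i^{(s)},[X_i^{(r)},X_j^{(w)}]]\qquad(|i-j|=1,\ X=E,F).\label{serre}
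\end{align}}%
(The condition in \eqref{far} is misprinted as $|i-j|\ge1$ in \cite{Pe1}.)

\begin{definition}
The {\em shifted super Yangian} $Y(\sigma)=Y_{1|n}(\sigma)$ has generators $D_i^{(r)}$ $(r>0)$, $E_i^{(r)}$ $(r>s_{i,i+1})$, $F_i^{(r)}$ $(r>s_{i+1,i})$, of which only the $E_1^{(r)}$ and $F_1^{(r)}$ are odd. Its relations are \eqref{r1}--\eqref{serre}, for all indices in these ranges. For $\ell\ge s_{1,n+1}+s_{n+1,1}$ put $p_i=\ell-s_{i,n+1}-s_{n+1,i}$. The {\em truncation} $Y^\ell_{1|n}(\sigma)$ is the quotient of $Y(\sigma)$ by the ideal generated by the $D_1^{(r)}$ with $r>p_1$.
\end{definition}

By (Y3) there is a homomorphism $\Gamma:Y(\sigma)\to Y$ preserving the names of the generators.

\subsection{Spanning sets}
We define elements $X_{ij}^{(r)}\in Y(\sigma)$ for $r>s_{ij}$. Put $X_{ii}^{(r)}=D_i^{(r)}$, $X_{i,i+1}^{(r)}=E_i^{(r)}$, $X_{i+1,i}^{(r)}=F_i^{(r)}$ and, for $i<j$,
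\begin{equation}\label{root}
X_{i,j+1}^{(r)}=-[X_{ij}^{(r-s_{j,j+1})},E_j^{(s_{j,j+1}+1)}],\qquad
X_{j+1,i}^{(r)}=-[F_j^{(s_{j+1,j}+1)},X_{ji}^{(r-s_{j+1,j})}].
\end{equation}
Let $\fc$ be the Lie subalgebra of $\gl_{1|n}[t]$ with basis $\{\ve_ie_{ij}t^{r-1}\mid r>s_{ij}\}$. These basis vectors obey the same recursion \eqref{root}.

\begin{proposition}\label{span}
The ordered supermonomials in the $X_{ij}^{(r)}$ span $Y(\sigma)$. The truncation $Y^\ell_{1|n}(\sigma)$ is spanned by those involving only
\begin{equation}\label{range}
s_{ij}<r\le s_{ij}+p_{\min(i,j)}.
\end{equation}
\end{proposition}

\begin{proof}
Filter $Y(\sigma)$ by giving each generator with superscript $(r)$ degree $r-1$, and write $\gr'$ for the associated graded. The top degree parts of \eqref{r1}--\eqref{serre} present a Lie superalgebra $\fa$. There is a surjection $U(\fa)\to\gr'Y(\sigma)$, and a homomorphism $\fa\to\fc$ taking the generator $X_{ij}^{(r)}$, $|i-j|\le1$, to $\ve_ie_{ij}t^{r-1}$. We claim that $\fa$ is spanned by its generators and the brackets \eqref{root}, so that $\fa\cong\fc$.

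By \eqref{r1}--\eqref{r4}, $\fa$ is the sum of the span of the $D$'s and the subalgebras generated by the $E$'s and by the $F$'s. The last two are treated alike, so we consider the $E$'s. For $r\ge0$ let $y_{i,r}\in\fa$ correspond to $E_i^{(s_{i,i+1}+1+r)}$. Then
\begin{itemize}
\item[(a)] $[y_{i,r},y_{j,s}]=0$ for $|i-j|\ne1$;
\item[(b)] $[y_{i,r+1},y_{i+1,s}]=[y_{i,r},y_{i+1,s+1}]$;
\item[(c)] $f(r,s,w):=[y_{i,r},[y_{i,s},y_{j,w}]]=0$ for $|i-j|=1$.
\end{itemize}
To see (c), note that $f$ is skew in $r,s$ by \eqref{serre}. With (b) this gives $f(r,s,w)=f(r,0,s+w)=-f(0,r,s+w)=-f(0,0,r+s+w)=0$.

Fix $i$, and put $v_{i,r}=y_{i,r}$ and $v_{j,r}=[v_{j-1,r},y_{j,0}]$ for $j>i$. We show by induction on $j$ that
\begin{equation}\label{ideal}
[v_{j,r},y_{k,s}]=\delta_{k,j+1}v_{j+1,r+s}\qquad(k\ge i).
\end{equation}
For $j=i$ this is (a) and (b). Let $j>i$. If $|k-j|>1$, then $y_{k,s}$ commutes with $v_{j-1,r}$ and $y_{j,0}$. If $k=j+1$, the left side is
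\[
[v_{j-1,r},[y_{j,0},y_{j+1,s}]]=[v_{j-1,r},[y_{j,s},y_{j+1,0}]]=[v_{j,r+s},y_{j+1,0}].
\]
There remain $k=j$ and $k=j-1$, which for $j=i+1$ are covered by (c). Otherwise $v_{j,r}=[v_{j-2,r},[y_{j-1,0},y_{j,0}]]$, and $y_{j,s}$ commutes with both arguments. For $k=j-1$ put $g(r,s)=[v_{k,r},[y_{k,s},y_{j,0}]]$. The last expression for $v_{j,r}$ gives $[v_{j,r},y_{k,s}]=g(r+s,0)$, while its definition gives $[v_{j,r},y_{k,s}]=-g(r,s)$. Taking $s=0$ we get $g(r,0)=0$ for all $r$, and \eqref{ideal} follows.

Thus the $v_{j,r}$ span an ideal, containing the $y_{i,r}$, of the subalgebra generated by the $y_{k,s}$ with $k\ge i$. The claim follows by descending induction on $i$. The PBW theorem for $U(\fc)$ now gives the first statement.

The kernel of $\fc\to\gr'Y^\ell_{1|n}(\sigma)$ is a Lie ideal containing $e_{11}t^r$ for $r\ge p_1$. Bracketing with $e_{1j}t^{s_{1j}}$ if $j>1$, and then with $e_{i1}t^{s_{i1}}$ if $i>1$, we find that it contains $e_{ij}t^r$ for all $r\ge s_{i1}+p_1+s_{1j}=s_{ij}+p_{\min(i,j)}$. This gives the second statement.
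\end{proof}

\subsection{Canonical filtration and parabolic generators}\label{linear}
Suppose that $\cR$ is filtered and $\gr\cR=S(\fk)$, with $\fk$ positively graded. The {\em length} of a monomial in $S(\fk)$ is its number of factors. The {\em lowest term} of a nonzero element of $S(\fk)$ is its component of least length. For $y\in\cR_{\le r}$, let $\lin_ry\in\fk$ be the length one component of $\gr_ry$.

By (Y1) this applies to $\cR=Y$ and $\fk=\gl_{1|n}[t]$, where we identify $\gr_rt_{ij}^{(r)}$ with $\ve_ie_{ij}t^{r-1}$. It will also apply to $U(\fp)$ in \S3. In both cases $[\cR_{\le r},\cR_{\le s}]\subseteq\cR_{\le r+s-1}$ and
\begin{equation}\label{lin}
\lin_{r+s-1}[y,y']=[\lin_ry,\lin_sy'],
\end{equation}
since this holds for generators and extends by the Leibniz rule. Moreover, if $T_{ij}^{(r)}\in\cR_{\le r}$ for all $i,j,r$, then the coefficients $D_i^{(r)},E_i^{(r)},F_i^{(r)}$ of $T$ lie in $\cR_{\le r}$ and have the same $\lin_r$ as $T_{ii}^{(r)},T_{i,i+1}^{(r)},T_{i+1,i}^{(r)}$. Indeed, the differences are sums of products of at least two coefficients of $T$, of total degree $r$.

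\begin{lemma}\label{embed}
The map $\Gamma$ is injective; we use it to regard $Y(\sigma)$ as a subalgebra of $Y$.
\begin{enumerate}
\item $Y(\sigma)\cap Y_{\le d}$ is spanned by the ordered supermonomials in the $X_{ij}^{(r)}$ whose superscripts add up to at most $d$.
\item For every admissible shape, the parabolic coefficients of $\mathsf T$ lie in $Y(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{root} and \eqref{lin}, $\Gamma(X_{ij}^{(r)})$ lies in $Y_{\le r}$ and has linear part $\ve_ie_{ij}t^{r-1}$. Hence the symbols of the ordered supermonomials in these elements have linearly independent lowest terms, and are themselves linearly independent. With Proposition~\ref{span}, this proves injectivity and (1).

For (2), refine the Gauss decomposition by decomposing each $D_k$. This shows that the top left entry of $D_k$, the bottom left entry of $E_k$ and the top right entry of $F_k$ are the entries in the same positions of the finest decomposition. So their coefficients in the ranges \eqref{para} are generators of $Y(\sigma)$.

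If $i,i+1$ are in one block, then $t_{i,i+1}^{(1)}=E_i^{(1)}$ and $t_{i+1,i}^{(1)}=F_i^{(1)}$ are even elements of $Y(\sigma)$. By \eqref{rtt}, bracketing the entries of $\mathsf T$ with them amounts, up to sign, to commuting $\mathsf T$ with the matrix units $e_{i+1,i}$ and $e_{i,i+1}$. These are block diagonal, so the same holds for each Gauss factor. Under $\bigoplus_k\mathfrak{sl}_{\mu_k}$, each of the three corner matrix units generates all matrices in its block. Hence all the elements \eqref{para} lie in $Y(\sigma)$.
\end{proof}

The elements in (2) are the {\em parabolic generators} of \cite[\S3]{Pe1}. The {\em canonical filtration} of $Y(\sigma)$ is the one in (1), and $Y^\ell_{1|n}(\sigma)$ carries the quotient filtration.

\section{Finite $W$-superalgebras and pyramids}

\subsection{Pyramids}
Fix a pyramid $\pi$ with rows $1,\dots,n+1$ from top to bottom and columns $1,\dots,\ell$ from left to right. Row $i$ runs from a box $L_i$ in column $l_i$ to a box $R_i$ in column $r_i$, where
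\[
1=l_{n+1}\le\dots\le l_1\le r_1\le\dots\le r_{n+1}=\ell.
\]
The boxes of the top row are even (signed $+$) and all others are odd (signed $-$). The shift matrix of $\pi$ is $s_{ij}=\max(r_j-r_i,\,l_j-l_i)$. Thus $p_i$ is the length of row $i$, and $s_{ij}+p_{\min(i,j)}=r_j-l_i+1$. Rows in the same block of an admissible shape occupy the same columns.

Let $I$ be the set of boxes. For $a,b\in I$ put $\ve_a=\ve_{\row a}$. Write $a\prec b$, $a\preceq b$, $a\sim b$ when $\col a<\col b$, $\col a\le\col b$, $\col a=\col b$, respectively. Let $\g=\gl_{M|N}$ have matrix units $e_{ab}$ $(a,b\in I)$. The elements $x_{ab}=\ve_ae_{ab}$ satisfy
\begin{equation}\label{xrel}
[x_{ab},x_{cd}]=(-1)^{\bar a\bar b+\bar a\bar c+\bar b\bar c}(\delta_{cb}x_{ad}-\delta_{ad}x_{cb}),
\end{equation}
where $\bar a$ is the parity of $a$. Let $e$ be the sum of the $e_{ab}$ with $b$ the right neighbor of $a$, and let $h=-\sum_a\col(a)e_{aa}$. Then $e_{ab}$ lies in the eigenspace $\g(\col b-\col a)$ of $\ad h$; this is half the grading used in \cite{Pe1}. Put
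\[
\fp=\bigoplus_{k\ge0}\g(k),\qquad\fh=\g(0),\qquad\fm=\bigoplus_{k<0}\g(k),\qquad\chi(y)=\str(ye).
\]
So $\chi(x_{ba})$ is $1$ if $b$ is the right neighbor of $a$, and $0$ otherwise.

For $m\in\fm$ write $m'=m-\chi(m)$, and let $I_\chi$ be the left ideal of $U(\g)$ generated by all $m'$. Then $U(\g)=U(\fp)\oplus I_\chi$, and we let $\pr$ be the projection onto $U(\fp)$. The {\em finite $W$-superalgebra} is the subalgebra
\[
\W_\pi=\{y\in U(\fp)\mid I_\chi y\subseteq I_\chi\}=\{y\in U(\fp)\mid\pr[m,y]=0\text{ for all }m\in\fm\}.
\]
The {\em Kazhdan filtration} of $U(\g)$, $U(\fp)$ and $\W_\pi$ gives $\g(k)$ degree $k+1$. Thus $\gr U(\fp)=S(\fp)$, and \S\ref{linear} applies. The {\em Miura transform} is the homomorphism $\xi:U(\fp)\to U(\fh)$ that is the identity on $\fh$ and kills $\g(k)$ for $k>0$.

For $r>0$ let $c_{ij}^{(r)}\in\fp$ be the sum of the $e_{ab}$ with $\row a=i$, $\row b=j$ and $\col b-\col a=r-1$.

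\begin{lemma}\label{cent}
The map $e_{ij}t^{r-1}\mapsto c_{ij}^{(r)}$ is a Lie homomorphism from $\fc$ onto the centralizer $\g^e$. The $c_{ij}^{(r)}$ in the range \eqref{range} form a basis of $\g^e$.
\end{lemma}

\begin{proof}
Let $v_i$ be the standard basis of $\C^{1|n}$, and identify the box in row $i$ and column $q$ with $v_it^{-q}$. Then $\C^{M|N}=V^+/V^-$, where $V^+=\bigoplus_iv_it^{-r_i}\C[t]$ and $V^-=\bigoplus_iv_it^{1-l_i}\C[t]$, and $e$ acts as $t$. The stabilizer of $V^+$ and $V^-$ in $\gl_{1|n}[t,t^{-1}]$ is $\fc$, and $e_{ij}t^{r-1}\in\fc$ acts on the quotient as $c_{ij}^{(r)}$. Every $\C[t]$-endomorphism of the quotient lifts to the free module $V^+$, so the map is onto $\g^e$. Finally, the $c_{ij}^{(r)}$ have disjoint supports, and for $r>s_{ij}$ they are nonzero exactly when $r\le r_j-l_i+1$.
\end{proof}

\begin{lemma}\label{lowest}
The lowest term of any nonzero homogeneous element of $\gr\W_\pi\subseteq S(\fp)$ lies in $S(\g^e)$.
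\end{lemma}

\begin{proof}
The map $\pr$ is filtered, and induces the algebra homomorphism $S(\g)\to S(\fp)$ that replaces each $m\in\fm$ by $\chi(m)$. So for homogeneous $m\in\fm$, the superderivation of $S(\fp)$ extending $x\mapsto\pr[m,x]$ kills $\gr\W_\pi$. It is the sum of a part preserving length and a part $\partial_m:x\mapsto\chi([m,x])=\str(m[x,e])$ lowering length by one. Hence lowest terms are killed by every $\partial_m$.

The $\partial_m$ have constant coefficients, so their common kernel is the supersymmetric algebra of $\{x\in\fp\mid\str(\fm[x,e])=0\}$. This space is $\g^e$, because $[\fp,e]\subseteq\bigoplus_{k>0}\g(k)$ and the latter is dual to $\fm$.
\end{proof}

\subsection{The Toda Hamiltonian}
The Casimir element $\Omega=\frac12\sum_{a,b}e_{ab}x_{ba}$ is central in $U(\g)$. Moving the factors from $\fm$ to the right, we get
\[
\Omega=H+\sum_{c\prec d}e_{cd}\,x_{dc}',\qquad H=\tfrac12\sum_{a\sim b}e_{ab}x_{ba}+h_0+e,
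\]
for some diagonal $h_0\in\fh$. Since $m'H\equiv m'\Omega=\Omega m'\equiv0$ modulo $I_\chi$, we have $H\in\W_\pi$. Applying $\pr$ to $\Omega y=y\Omega$ gives
\begin{equation}\label{adH}
[H,y]=-\sum_{c\prec d}e_{cd}\pr[x_{dc},y]\qquad(y\in U(\fp)).
\end{equation}

\begin{proposition}\label{toda}
\begin{enumerate}
\item $\W_\pi=\{y\in U(\fp)\mid[H,y]=0\}$.
\item The Miura transform is injective on $\W_\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{adH}, $\W_\pi$ commutes with $H$. Shifting by a character of $\fp$ defines an algebra homomorphism
\[
\theta:U(\fp)\to U(\fp)[\lambda],\qquad x_{ab}\mapsto x_{ab}-\lambda\,\delta_{ab}\col(a).
\]
It commutes with $\ad h$, and $\theta(H)-H-\lambda h\in\C[\lambda]$. The eigenvalues of $\ad h$ on $U(\fp)$ are non-negative, and $\ker\xi$ is the sum of the eigenspaces with positive eigenvalue.

(2) Suppose that $0\ne y\in\W_\pi\cap\ker\xi$. The leading coefficient $y_k$ of $\theta(y)=y_k\lambda^k+\cdots$ lies in $\ker\xi$. But the coefficient of $\lambda^{k+1}$ in $[\theta(H),\theta(y)]=0$ is $[h,y_k]$, so $[h,y_k]=0$. This is a contradiction.

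(1) Suppose that $[H,y]=0$, and put $\eta(m)=\pr(m'y)$ for $m\in\g(-1)$. As $\g(-1)$ generates $\fm$, it suffices to show that $\eta=0$. For homogeneous $m\in\g(-1)$, the formula for $H$ gives
\[
[m,H]=\sum_{a\sim b}\gamma_{ab}\,x_{ba}[m,e_{ab}]+m_1+h_1
\]
for some $m_1\in\g(-1)$, $h_1\in\fh$ and scalars $\gamma_{ab}$ with $\gamma_{aa}=1$. Since $H\in\W_\pi$, this element lies in $I_\chi$. It therefore equals $\sum\gamma_{ab}x_{ba}[m,e_{ab}]'+m_1'$, because the difference lies in $U(\fp)\cap I_\chi=0$. Now apply $\pr$ to $m'Hy=m'yH$, using $I_\chi H\subseteq I_\chi$ on the right side. We obtain
\[
[H,\eta(m)]+\sum_{a\sim b}\gamma_{ab}\,x_{ba}\,\eta([m,e_{ab}])+\eta(m_1)=0.
\]
If $\eta\ne0$, write $\theta\circ\eta=\eta_k\lambda^k+\cdots$ with leading coefficient $\eta_k\ne0$. Apply $\theta$ to the last equation and take the coefficient of $\lambda^{k+1}$:
\[
0=[h,\eta_k(m)]+\eta_k([m,h])=(\ad h+1)\,\eta_k(m).
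\]
As $\ad h+1$ is injective on $U(\fp)$, this forces $\eta_k=0$, a contradiction.
\end{proof}

\section{Invariants}

For each column $q$ put $\rho_q=1-n-\sum_{\col a\ge q}\ve_a$. Let $B$ be the $I\times I$ matrix with
\[
B_{ab}=u^{-1}(-u)^{\col a-\col b}(x_{ab}+\delta_{ab}\rho_{\col a})\quad\text{if }a\preceq b,
\]
and $B_{ab}=0$ otherwise. Define $T=T(u)\in\Mat_{n+1}(U(\fp))[u^{-1}]$ by
\begin{equation}\label{tdef}
T_{ij}=\delta_{ij}+\sum B_{a_1b_1}\cdots B_{a_sb_s}.
\end{equation}
The sum is over all $s\ge1$ and all $a_1\preceq b_1\prec a_2\preceq b_2\prec\dots\prec a_s\preceq b_s$ with $\row a_1=i$, $\row b_s=j$ and $\row b_k=\row a_{k+1}$ for $k<s$.

This is the series $T_{i,j;0}(u)$ of \cite[\S8]{Pe1}, and the parabolic coefficients of $T$ are the elements of $U(\fp)$ that appear in \cite[Theorem 9.1]{Pe1}. Directly from \eqref{tdef},
\begin{equation}\label{tlin}
T_{ij}^{(r)}\in U(\fp)_{\le r},\qquad\lin_rT_{ij}^{(r)}=(-1)^{r-1}\ve_ic_{ij}^{(r)},\qquad T_{11}^{(r)}=0\ \text{ for }r>p_1.
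\end{equation}
The last equality holds because the intervals $[\col a_k,\col b_k]$ are disjoint and lie in $[l_1,r_1]$.

Define two more $I\times I$ matrices by
\[
A_{ab}=\pr(x_{ab})+\delta_{ab}(u+\rho_{\col a}),\qquad
P_{ab}=\begin{cases}x_{ab}&\text{if }a\prec b,\\0&\text{otherwise.}\end{cases}
\]
For $b\prec a$, the entry $A_{ab}$ is $1$ if $b$ is the left neighbor of $a$, and $0$ otherwise. The matrix $A$ has an inverse $G$ over $U(\fp)((u^{-1}))$.

\begin{lemma}\label{corner}
$G_{R_i,L_j}=u^{-1}(-u)^{l_j-r_i}(T^{-1})_{ij}$.
\end{lemma}

\begin{proof}
Let $\iota$ be the $I\times(n+1)$ matrix with $\iota_{ai}=\delta_{\row a,i}$. Write $\iota\iota^{\mathsf t}=K+K'$, where $K$ collects the entries $(a,b)$ with $b\preceq a$ and $K'$ those with $a\prec b$. Put
\[
Q'=(1-BK')^{-1}B,\qquad Q=B(1+KB)^{-1}.
\]
Then \eqref{tdef} says that $T=1+\iota^{\mathsf t}Q'\iota$. Since $Q'-Q=Q'(K+K')Q$, it follows that $T^{-1}=1-\iota^{\mathsf t}Q\iota$.

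On the other hand, the rescaled matrix $\big(u^{-1}(-u)^{\col a-\col b}A_{ab}\big)$ equals $K^{-1}+B$, whose inverse is $K-KQK$. Row $R_i$ of $K$ is row $i$ of $\iota^{\mathsf t}$, and column $L_j$ of $K$ is column $j$ of $\iota$. So the $(R_i,L_j)$ entry of this inverse is $(T^{-1})_{ij}$. Undoing the rescaling gives the lemma.
\end{proof}

We denote by a dot the derivation $\ad H$, applied to each coefficient of each entry.

\begin{lemma}[Lax equation]\label{lax}
$\dot A=AP-PA$.
\end{lemma}

\begin{proof}
In positions $(a,b)$ with $b\prec a$ both sides vanish. For $a\preceq b$, \eqref{xrel} and \eqref{adH} give
\[
[H,x_{ab}]=\sum_{c\prec b}(-1)^{(\bar a+\bar c)(\bar c+\bar b)}x_{cb}\pr(x_{ac})-\sum_{d\succ a}x_{ad}\pr(x_{db}).
\]
In the first sum, move $\pr(x_{ac})$ to the left. If $c\prec a$ it is a scalar, nonzero only when $\bar a=\bar c$. If $a\preceq c$ we pick up the term $-[x_{ac},x_{cb}]=-\ve_cx_{ab}$. These extra terms add up to
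\[
-\sum_{a\preceq c\prec b}\ve_cx_{ab}=(\rho_{\col a}-\rho_{\col b})P_{ab}.
\]
The result is the $(a,b)$ entry of $AP-PA$.
\end{proof}

\begin{proposition}\label{inv}
For every admissible shape, the parabolic coefficients of $T$ lie in $\W_\pi$.
\end{proposition}

\begin{proof}
Put $\cG=(G_{R_i,L_j})_{i,j}$. We claim that for all boxes $a,b$ there are polynomials $\phi_{bk},\phi'_{ka}\in U(\fp)[u]$, independent of $i$ and $j$, with
\begin{equation}\label{rec}
G_{b,L_j}=\sum_{k:\,r_k\ge\col b}\phi_{bk}\,\cG_{kj},\qquad
G_{R_i,a}=\sum_{k:\,l_k\le\col a}\cG_{ik}\,\phi'_{ka}.
\end{equation}
The first formula is trivial if $b$ is some $R_k$. Otherwise $b$ has a right neighbor $a$, and $a\ne L_j$. The equation $(AG)_{a,L_j}=0$ reads $G_{b,L_j}=-\sum_{c\succ b}A_{ac}G_{c,L_j}$, so the formula follows by descending induction on $\col b$. The second follows in the same way from $GA=1$.

Lemma~\ref{lax} gives $\dot G=GP-PG$. Taking the $(R_i,L_j)$ entries and using \eqref{rec}, we get
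\[
\dot\cG=\cG\alpha-\beta\cG,\qquad\alpha,\beta\in\Mat_{n+1}(U(\fp))[u],
\]
where $\alpha_{kj}=0$ unless $l_k<l_j$, and $\beta_{ik}=0$ unless $r_k>r_i$. In particular, $\alpha$ is strictly block lower triangular and $\beta$ is strictly block upper triangular.

By Lemma~\ref{corner}, $\cG$ has the inverse $\cT=u\,\diag((-u)^{-l_i})\,T\,\diag((-u)^{r_j})$, and then $\dot\cT=\cT\beta-\alpha\cT$. Rescaling $T=FDE$ gives a Gauss decomposition $\cT=\cF\cD\cE$, in which $\cD_k$ is $D_k$ times a power of $u$ and a sign, and
\[
\cE_k=(-u)^{s^\mu_{k,k+1}}E_k,\qquad\cF_k=(-u)^{s^\mu_{k+1,k}}F_k.
\]
The equation for $\dot\cT$ becomes
\[
\cF^{-1}(\dot\cF+\alpha\cF)\cD+\dot\cD+\cD(\dot\cE-\cE\beta)\cE^{-1}=0.
\]
The three terms are strictly block lower triangular, block diagonal and strictly block upper triangular, so each vanishes. Thus $\dot\cD=0$, while $\dot\cE_k$ is the $(k,k+1)$ block of $\beta$ and $\dot\cF_k$ is the $(k+1,k)$ block of $-\alpha$. These blocks contain no negative powers of $u$. Hence all the elements \eqref{para} commute with $H$, and Proposition~\ref{toda}(1) applies.
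\end{proof}

\section{Comultiplication and the Miura transform}

Recall $\kappa:Y\to\hat U=U(\gl_{1|n})^{\otimes\ell}$ and $\hat Z_q$ from (Y2). Let $k_q$ be the number of rows of $\pi$ that miss column $q$; these are the rows $1,\dots,k_q$. We identify $U(\fh)$ with the subalgebra of $\hat U$ generated by the $z_{ij}^{[q]}$ with $i,j>k_q$, by setting
\[
x_{ab}+\delta_{ab}\rho_q=z^{[q]}_{\row a,\row b}\qquad(\col a=\col b=q).
\]
This is compatible with \eqref{xrel}. Let $Z_q$ be obtained from $\hat Z_q$ by replacing its first $k_q$ rows and columns by those of the identity matrix. Then \eqref{tdef} gives
\[
\xi(T)=Z_1\cdots Z_\ell.
\]

Group the columns according to whether $q<l_1$, $l_1\le q\le r_1$ or $q>r_1$. As $k_q=0$ in the middle group, we may write accordingly
\begin{gather*}
\hat U=\hat U_-\otimes\hat U_0\otimes\hat U_+,\qquad U(\fh)=U_-\otimes\hat U_0\otimes U_+,\\
\kappa(\mathsf T)=\hat Z_-\hat Z_0\hat Z_+,\qquad\xi(T)=Z_-\hat Z_0Z_+.
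\end{gather*}
Let $J_-$ be the left ideal of $\hat U_-$ generated by the $z_{ij}^{[q]}$ with $q<l_1$ and $i\le k_q$. Let $J_+$ be the right ideal of $\hat U_+$ generated by the $z_{ij}^{[q]}$ with $q>r_1$ and $j\le k_q$.

The generators of $J_\pm$ span a Lie subalgebra, which is normalized by the generators of $U_\pm$ and meets their span trivially. So, by the PBW theorem, $U_\pm\oplus J_\pm$ is a subalgebra of $\hat U_\pm$ in which $J_\pm$ is a two-sided ideal. We obtain a subalgebra of $\hat U$ and a projection homomorphism
\[
\cN=(U_-\oplus J_-)\otimes\hat U_0\otimes(U_+\oplus J_+),\qquad\varpi:\cN\to U(\fh).
\]

\begin{lemma}\label{factor}
There are matrices $\Lambda_\pm\in1+u^{-1}\Mat_{n+1}(\hat U_\pm)[u^{-1}]$ with
\[
\hat Z_-\equiv\Lambda_-Z_-\pmod{J_-},\qquad\hat Z_+\equiv Z_+\Lambda_+\pmod{J_+},
\]
such that $(\Lambda_--1)_{ij}=0$ unless $l_i<l_j$, $(\Lambda_+-1)_{ij}=0$ unless $r_i<r_j$, and $(\Lambda_\pm)_{ij}$ has degree at most $s_{ij}$ in $u^{-1}$.
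\end{lemma}

\begin{proof}
Let $q<l_1$, so that $i\le k_q$ means $q<l_i$. Replace only the first $k_q$ rows of $\hat Z_q$ by those of the identity. The result is a matrix $Z_q'=Z_q+u^{-1}C_q$, where $C_q$ is independent of $u$ and is supported in rows $>k_q$ and columns $\le k_q$. Different tensor factors supercommute, so $\hat Z_-\equiv Z_1'\cdots Z'_{l_1-1}$ modulo $J_-$.

Since $k_1\ge\dots\ge k_q$, we have $C_q=C_qZ_1\cdots Z_q$. Therefore
\[
Z_1'\cdots Z'_{l_1-1}-Z_-=u^{-1}\sum_{q<l_1}Z_1'\cdots Z'_{q-1}C_qZ_{q+1}\cdots Z_{l_1-1}=(\Lambda_--1)Z_-,
\]
where
\[
\Lambda_-=1+u^{-1}\sum_{q<l_1}Z_1'\cdots Z_{q-1}'C_q.
\]
Consider the $(i,j)$ entry of the $q$-th summand. It vanishes unless $q<l_j$. The factors $Z'_{q'}$ with $q'<l_i$ have the same $i$-th row as the identity, and may be dropped. If $q<l_i$, what remains is the $i$-th row of $C_q$, which is zero. Otherwise $q-l_i$ factors $Z'_{q'}$ remain. So only $l_i\le q<l_j$ contributes, and the degree is at most $1+q-l_i\le l_j-l_i=s_{ij}$.

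For $q>r_1$, interchange the roles of rows and columns and reverse the order of all products. Now $C_q$ is supported in rows $\le k_q$ and columns $>k_q$, and $C_q=Z_q\cdots Z_\ell C_q$. We get $\Lambda_+=1+u^{-1}\sum_{q>r_1}C_qZ'_{q+1}\cdots Z'_\ell$, and only $r_i<q\le r_j$ contributes to the $(i,j)$ entry of the sum.
\end{proof}

\begin{proposition}\label{hom}
Fix an admissible shape. Let $y\in Y$ be a parabolic coefficient of $\mathsf T$, and let $w\in U(\fp)$ be the parabolic coefficient of $T$ with the same name. Then $\kappa(y)\in\cN$ and $\varpi\kappa(y)=\xi(w)$.
\end{proposition}

\begin{proof}
Since $J_-$ is a left ideal and $J_+$ is a right ideal, Lemma~\ref{factor} shows that
\[
\Theta=(\Lambda_-^{-1}\hat Z_-)\,\hat Z_0\,(\hat Z_+\Lambda_+^{-1})
\]
has coefficients in $\cN$, and that $\varpi(\Theta)=\xi(T)$. Hence the Gauss factors in $\Theta=FDE$ have coefficients in $\cN$, and $\varpi$ takes them to the Gauss factors of $\xi(T)$.

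The matrices $\Lambda_-$ and $\Lambda_+$ are block lower and upper unitriangular, so
\[
\kappa(\mathsf T)=(\Lambda_-F)\,D\,(E\Lambda_+)
\]
is the Gauss decomposition of $\kappa(\mathsf T)$. The $(k+1,k)$ blocks of $\Lambda_-F$ and $F$ differ by the $(k+1,k)$ block of $\Lambda_-$, which has degree at most $s^\mu_{k+1,k}$ in $u^{-1}$. In the same way, the $(k,k+1)$ blocks of $E\Lambda_+$ and $E$ differ by a polynomial of degree at most $s^\mu_{k,k+1}$. So $\kappa(\mathsf T)$ and $\Theta$ have the same parabolic coefficients.
\end{proof}

\section{Main theorem}

\begin{theorem}[{\cite[Theorem 9.1]{Pe1}}]\label{main}
Let $\pi$ be a signed pyramid with $n+1$ rows and $\ell$ columns, whose top row is the only one signed $+$, and let $\sigma$ be its shift matrix. Give $Y^\ell_{1|n}(\sigma)$ the canonical filtration and $\W_\pi$ the Kazhdan filtration. There is exactly one isomorphism of filtered superalgebras
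\[
\Phi:Y^\ell_{1|n}(\sigma)\longrightarrow\W_\pi
\]
which, for every admissible shape $\mu$, sends each parabolic generator \eqref{para} to the parabolic coefficient of $T(u)$ with the same name. In particular, for each $\mu$ these coefficients lie in $\W_\pi$ and generate it.
\end{theorem}

\begin{proof}
Apply Propositions~\ref{inv} and~\ref{hom} to the finest shape. They show that $\kappa(Y(\sigma))\subseteq\cN$ and $\varpi\kappa(Y(\sigma))\subseteq\xi(\W_\pi)$. By Proposition~\ref{toda}(2), there is a unique homomorphism $\Phi:Y(\sigma)\to\W_\pi$ with $\xi\Phi=\varpi\kappa$. The same three propositions, now for an arbitrary admissible shape, show that $\Phi$ has the stated effect on the parabolic generators, which lie in $Y(\sigma)$ by Lemma~\ref{embed}(2). Since $\Phi(D_1^{(r)})=T_{11}^{(r)}=0$ for $r>p_1$, the map $\Phi$ factors through $Y^\ell_{1|n}(\sigma)$. Uniqueness is clear.

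By \eqref{root}, \eqref{lin}, \eqref{tlin} and Lemma~\ref{cent}, we have
\[
\Phi(X_{ij}^{(r)})\in(\W_\pi)_{\le r},\qquad\lin_r\Phi(X_{ij}^{(r)})=(-1)^{r-1}\ve_ic_{ij}^{(r)}\qquad(r>s_{ij}).
\]
So $\Phi$ is filtered, by Lemma~\ref{embed}(1).

Let $\mathcal B_d$ be the set of ordered supermonomials in the $X_{ij}^{(r)}$, in the range \eqref{range}, whose superscripts add up to $d$. By Lemma~\ref{cent}, the lowest terms of the symbols $\gr_d\Phi(y)$, $y\in\mathcal B_d$, form a basis of the degree $d$ part of $S(\g^e)$. These symbols are therefore linearly independent. They also span $\gr_d\W_\pi$. Indeed, by Lemma~\ref{lowest} we can cancel the lowest term of any nonzero element of $\gr_d\W_\pi$ by subtracting a combination of them. This increases the least length that occurs, and lengths in degree $d$ are at most $d$.

Thus $\Phi$ takes $\bigcup_{d'\le d}\mathcal B_{d'}$ bijectively to a basis of $(\W_\pi)_{\le d}$. By Proposition~\ref{span}, $\bigcup_d\mathcal B_d$ spans $Y^\ell_{1|n}(\sigma)$. Hence $\Phi$ is bijective, and it maps each filtered piece onto the corresponding filtered piece.
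\end{proof}

\begin{remark}
The proof also shows that $\bigcup_d\mathcal B_d$ is a basis of $Y^\ell_{1|n}(\sigma)$, and that $\gr\W_\pi\cong S(\g^e)$ as graded superalgebras. The arguments of \S\S3--5 do not depend on which rows of $\pi$ are even; that hypothesis enters only through \S2.
\end{remark}

\end{document}
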